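# Kinetic Spectrum and Dominance of the Hydrodynamic Modes for a Granular Gas of Hard Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Boltzmann equation for inelastic hard spheres in three dimensions is linearized about the homogeneous cooling state, and its nonhydrodynamic spectrum is bounded without expanding around the elastic limit. For every restitution coefficient $0<\alpha<1$, the hydrodynamic eigenvalues are isolated, the shear modes are analytic at long wavelengths and dominate all other transverse excitations, and the Green-Kubo integral for the viscosity converges. For $0.9\le\alpha<1$, the isotropic cooling state is unique, an explicit gap separates the five hydrodynamic modes from the rest of the spectrum, and all the Green-Kubo integrals converge. The proofs rest on a dissipation inequality that holds separately for each velocity of the collision partner.

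## 1 Introduction

A hydrodynamic description of a granular gas presupposes that the hydrodynamic fields outlive every other excitation. Brey, Dufty, and Ruiz-Montero [1] formulated this as a spectral problem for the Boltzmann operator linearized about the homogeneous cooling state (HCS); see also [2]. They found exact eigenfunctions with eigenvalues $0$ and $\pm\zeta_0/2$, where $\zeta_0$ is the reduced cooling rate. From these they derived Navier-Stokes fluxes and Green-Kubo formulae that agree with the Chapman-Enskog results [3]. The derivation assumes that the eigenvalues can be continued to finite wavevector and that the remaining, kinetic, excitations decay faster.

For elastic collisions these properties are classical [4]. For inelastic collisions the second can fail, as it does for the three-dimensional Maxwell model when $\alpha<1/9$ [5]. For hard spheres, Mischler and Mouhot proved that an HCS exists for all $\alpha$ [6]. In the work closest to the present one [7], they proved uniqueness, separation of the spectrum at zero wavevector, and nonlinear stability for $\alpha_*\le\alpha<1$. Their argument perturbs the elastic gas, and $\alpha_*$ is constructive but not evaluated. The hydrodynamic limit of Alonso, Lods, and Tristani [8] and Rey's dispersion relations for a heated gas [9] also require nearly elastic collisions. At strong inelasticity, uniqueness is known for a one-dimensional model close to Maxwell molecules [10].

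The objective here is to control the kinetic spectrum of hard spheres at finite inelasticity. The assumptions of [1] that concern the shear modes and the viscosity are proved for **every** $\alpha\in(0,1)$. The complete separation of scales, and uniqueness of the isotropic HCS, are proved for **$0.9\le\alpha<1$**.

The obstacles are that the HCS distribution is not known and that the linearized operator is not self-adjoint. Both are avoided by measuring perturbations in a negative Sobolev norm, which is invariant under translations of the velocity. Each collision partner can then be put at rest, and the resulting operator is diagonalized by powers of the speed and spherical harmonics. Weak norms are a familiar tool for Maxwell molecules [11], and the action on power laws of collisions with a particle at rest is known from the study of velocity tails [12]. The new step is a dissipation inequality for hard spheres that combines the two.

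In the next section, two bounds on the cooling rate are derived. The hydrodynamic eigenvalues are shown to be isolated in Section 3. Section 4 contains the dissipation inequality and the resulting location of the spectrum. The transport coefficients are considered in Section 5, and the last section describes what remains open.

## 2 Boltzmann Equation and Bounds for the Homogeneous Cooling State

Consider smooth spheres of diameter $\sigma$ and number density $n$. Velocities are scaled with the thermal velocity $v_0(t)$, lengths with $(\pi n\sigma^2)^{-1}$, and time by $ds=\pi n\sigma^2v_0\,dt$. These are the units of [1], apart from the factor $\pi$. Define

$$\delta=\frac{1-\alpha}{2},\qquad h=1-\delta,\qquad \beta=\frac h2,\qquad \gamma=1-\beta,\qquad \varepsilon=\frac{\zeta_0}{2}.$$

A collision changes $\mathbf c,\mathbf w$ into $\mathbf c'=\mathbf c-h(\mathbf g\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}$ and $\mathbf w'=\mathbf c+\mathbf w-\mathbf c'$, where $\mathbf g=\mathbf c-\mathbf w$. Angular brackets will denote uniform averages over the unit sphere. The effect of collisions on a test function is

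$$
\begin{aligned}
T_{\mathbf w}\varphi(\mathbf c)&=2\big\langle|\mathbf g\cdot\hat{\boldsymbol\sigma}|\,[\varphi(\mathbf c')+\varphi(\mathbf w')-\varphi(\mathbf c)-\varphi(\mathbf w)]\big\rangle_{\hat{\boldsymbol\sigma}}\\
&=g\big\langle\varphi(\mathbf c-\beta\mathbf g+\beta g\mathbf n)+\varphi(\mathbf w+\beta\mathbf g-\beta g\mathbf n)-\varphi(\mathbf c)-\varphi(\mathbf w)\big\rangle_{\mathbf n}.
\end{aligned}\tag{1}
$$

An HCS distribution $\chi$ means here an isotropic probability density in the Schwartz class that satisfies

$$\varepsilon\,\mathbb E[\mathbf c\cdot\nabla\varphi]+\tfrac12\mathbb E[T_{\mathbf w}\varphi(\mathbf c)]=0\tag{2}$$

for all test functions. The symbol $\mathbb E$ averages over independent $\mathbf c,\mathbf w$ with density $\chi$. The moments are $m_i=\mathbb E\,c^i$, with $m_2=3/2$. Such a solution exists for every $\alpha\in(0,1)$ ([6, Theorem 1.1] and [7, Section 1.2]), and $\chi$ will be any one of them. By convexity, the collision frequency $\nu(c)=\int d\mathbf w\,\chi(w)g$ obeys

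$$\nu(c)\ge\max(c,\nu_0),\qquad \nu_0\equiv\nu(0)=m_1 .$$

The first bound on the cooling rate follows from $\varphi=c$. Let $\vartheta_1,\vartheta_2$ be the angles of $\mathbf c,\mathbf w$ with $\hat{\boldsymbol\sigma}$, and put $C=\cos[(\vartheta_1-\vartheta_2)/2]$. A collision preserves both tangential components and the sum of the normal ones. The triangle inequality in the plane therefore gives

$$(c'+w')^2\ge(c+w)^2-4cw(1-C^2)\ge(c+w)^2C^2 .$$

Hence $c+w-c'-w'\le4cw(1-C)/(c+w)$. Also, $|\mathbf g\cdot\hat{\boldsymbol\sigma}|\le c|\cos\vartheta_1|+w|\cos\vartheta_2|$, and the two cosines are independent and uniform. Equation (2) then yields $\varepsilon m_1\le4m_1^2\langle|\cos\vartheta_1|(1-C)\rangle$.

The required averages are $\langle\cos(\vartheta/2)\rangle=2/3$ and $\langle|\cos\vartheta|\cos(\vartheta/2)\rangle=2(1+\sqrt2)/15$, with the same values for $\sin(\vartheta/2)$. Thus

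$$\varepsilon\le\Big[2-\frac{32(1+\sqrt2)}{45}\Big]\nu_0<0.2833\,\nu_0\qquad(0<\alpha<1).\tag{3}$$

A better bound is needed for $\alpha\ge0.9$, that is, $\delta\le1/20$. From Eq. (1),

$$T_{\mathbf w}c^2=-h\delta g^3,\qquad -T_{\mathbf w}c^4=A_1g(c^2-w^2)^2-A_2g^3(c^2+w^2)+A_3g^5,\tag{4}$$

with $A_1=h(1+\delta)/2$, $A_2=h(1-4\delta)/3$, and $A_3=h^2(1-4\delta^2)/6$. In this range $a\equiv A_3/A_2\le3/5$.

By symmetry and homogeneity it suffices to consider $c=1\ge w=t$. The averages over the angle between the velocities are

$$\overline g=1+\tfrac13t^2,\qquad\overline{g^3}=1+2t^2+\tfrac15t^4,\qquad\overline{g^5}=1+5t^2+3t^4+\tfrac17t^6 .$$

With $P=1+t^5$ and $Q=t+t^4$, they satisfy

$$1+t^3+\tfrac35(t+t^2)-\overline{g^3}=\tfrac15t(1-t)^2(3-t)\ge0,\qquad \overline g\,(1-t^2)^2\ge P-Q,$$

$$
\begin{aligned}
&(1-a)P+\big(\tfrac{11}5-\tfrac{25}7a\big)Q-(1+t^2)\overline{g^3}+a\overline{g^5}\\
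&\qquad=t(1-t)^2\Big[\frac{11+7t+3t^2-t^3}{5}-a\,\frac{25+15t+5t^2-t^3}{7}\Big]\ge0 .
\end{aligned}
$$

Using $\varphi=c^2$ and $\varphi=c^4$ in Eq. (2) now gives

$$\varepsilon\le\frac{h\delta}{4}\Big(\frac{2m_3}{m_2}+\frac65m_1\Big),\qquad
4\varepsilon m_4\ge(A_1-A_2+A_3)m_5-\big(A_1+\tfrac{11}5A_2-\tfrac{25}7A_3\big)m_1m_4 .$$

Eliminate $\varepsilon$ and use $m_3/m_2\le m_5/m_4$. After division by $h^2$, the result is

$$\frac{1-2\delta^2}{3}\,m_5\le\Big[\frac{2(1-2\delta^2)}{3}-\frac{1-130\delta^2}{35}\Big]m_1m_4 .$$

Therefore $m_5\le2m_1m_4$, and

$$\frac{m_3}{m_2}\le2\nu_0,\qquad\varepsilon\le1.3\,h\delta\,\nu_0\le0.06175\,\nu_0\qquad(0.9\le\alpha<1).\tag{5}$$

Equations (3) and (5) are the only quantitative information about $\chi$ used below.

## 3 Linearized Boltzmann Equation

The amplitude $f(\mathbf c,s)$ of a perturbation with wavevector $\mathbf k$ evolves with the generator $\Lambda_{\mathbf k}=\Lambda-i\mathbf k\cdot\mathbf c$, where

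$$\int d\mathbf c\,\varphi\,\Lambda f=\int d\mathbf c\,f\Big[\varepsilon\,\mathbf c\cdot\nabla\varphi+\int d\mathbf w\,\chi(w)T_{\mathbf w}\varphi\Big].\tag{6}$$

The eigenfunctions of $\Lambda$ found in [1] are

$$\xi_1=\chi-\xi_3,\qquad\boldsymbol\xi_2=-\nabla\chi,\qquad\xi_3=-\nabla\cdot(\mathbf c\chi),\tag{7}$$

with eigenvalues $\lambda_1=0$, $\lambda_2=\varepsilon$, and $\lambda_3=-\varepsilon$. We work in the complex space $X=L^1((1+c^8)d\mathbf c)$, which contains the Hilbert space $L^2(\chi^{-1})$ of [1].

Two facts about semigroups are needed [15, Sections III.3.c and V.3].

1. Let $B$ be $A$-bounded, with $\int_0^{s_0}\|Be^{sA}f\|\,ds\le q\|f\|$ on the domain of $A$ and $q<1$. Then $A+B$, on the same domain, generates a semigroup given by the Dyson series.
2. Let $\|e^{sA}\|=O(e^{-\mu s})$, let $B$ be compact, and let $\mu'<\mu$. Then the spectrum of $A+B$ in $\operatorname{Re}\lambda\ge-\mu'$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace the semigroup is $O(e^{-\mu's})$.

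They are applied through a splitting of the kind used in [14]. Write $\Lambda=\Lambda^{-}+K$, with $\Lambda^{-}f=-\varepsilon\nabla\cdot(\mathbf cf)-\nu f$. Let $\chi_\parallel$ be the one-dimensional marginal of $\chi$, and put $\mathbf d=\mathbf c'-\mathbf c$. A change of variables in Eq. (1) gives the kernel

$$K(\mathbf c',\mathbf c)=\frac{\chi_\parallel(\mathbf c\cdot\hat{\mathbf d}+d/h)}{\pi h^2d}+\frac2{\delta^2}\Big\langle|\mathbf d\cdot\hat{\boldsymbol\sigma}|\,\chi\Big(\mathbf c'+\frac h\delta(\mathbf d\cdot\hat{\boldsymbol\sigma})\hat{\boldsymbol\sigma}\Big)\Big\rangle-d\,\chi(\mathbf c').$$

Each term has a fixed sign, is continuous off the diagonal, and has an $X$ norm in $\mathbf c'$ that is continuous in $\mathbf c$. By Scheffé's lemma, $\mathbf c\mapsto K(\cdot,\mathbf c)$ is continuous into $X$. Hence $K1_{c\le R}$ is compact for every $R$.

Fix $0<\mu<\nu_0$ and use the equivalent norm with weight $M=1+(c/R_0)^8$. Since $\mathbf c\cdot\nabla M/M\le8\nu/R_0$, the function $V=\nu-\mu-\varepsilon\,\mathbf c\cdot\nabla M/M$ is strictly positive for large $R_0$. Moreover, $V/c\to1$ at infinity. Integration along the characteristics of $\Lambda^-$ gives

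$$e^{\mu s}\|e^{s\Lambda^-}f\|+\int_0^sds'\,e^{\mu s'}\|Ve^{s'\Lambda^-}f\|=\|f\|.\tag{8}$$

Dominated convergence in Eq. (1) shows that

$$\limsup_{c\to\infty}\frac{\int d\mathbf c'\,M(c')|K(\mathbf c',\mathbf c)|}{V(c)M(c)}\le\frac{1-\delta^{10}}{5(1-\delta^2)}+\frac{h^8}{5}\le\frac7{15}.$$

For large $R$, then, $\|K1_{c>R}f\|\le\frac12\|Vf\|$. By Eq. (8), the Dyson series for $\Lambda^-+K1_{c>R}$ is bounded by $2e^{-\mu s}$, and the second fact applies.

Consequently, *the spectrum of $\Lambda$ in $\operatorname{Re}\lambda>-\nu_0$ consists of isolated eigenvalues of finite multiplicity.* Because of Eq. (3), the hydrodynamic eigenvalues are among them for every $\alpha$.

The same series and Duhamel's formula give $\int_0^1\|c\,e^{s\Lambda}f\|\,ds\le\text{const}\,\|f\|$. Multiplication by $\mathbf c$ is therefore $\Lambda$-bounded, and $e^{\Lambda_{\mathbf k}}$ is analytic in operator norm near $\mathbf k=0$.

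## 4 Eigenvalue Problem

Let $X_{\rm iso}$ consist of the isotropic functions with zero mass. Let $X_{\rm an}$ consist of the functions with zero momentum whose angular average vanishes at every speed. Both are invariant, and

$$X=\operatorname{span}\{\xi_1,\boldsymbol\xi_2\}\oplus X_{\rm iso}\oplus X_{\rm an}.$$

The following statements are proved in this section.

**(A)** *For every $0<\alpha<1$, the spectrum of $\Lambda$ on $X_{\rm an}$ satisfies*

$$\operatorname{Re}\lambda\le\tfrac32\varepsilon-\tfrac16\nu_0<\varepsilon-\tfrac1{40}\nu_0 .\tag{9}$$

**(B)** *For $0.9\le\alpha<1$, the HCS distribution is unique. On $X_{\rm iso}$ the eigenvalue $-\varepsilon$ is algebraically simple, and the rest of the spectrum satisfies*

$$\operatorname{Re}\lambda\le\tfrac52\varepsilon-0.221\,\nu_0 .\tag{10}$$

By Eq. (5), it follows that for $\alpha\ge0.9$ the whole spectrum, apart from the five modes (7), lies in

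$$\operatorname{Re}\lambda<-\varepsilon-\nu_0/250 .\tag{11}$$

### 4.1 Dissipation inequalities

Two quadratic forms are used, labeled by $j=1,2$. For $j=1$, call $f\in X$ admissible if its mass, momentum, and energy vanish. For $j=2$, require that all its moments of order at most three vanish. Both conditions are invariant under translations and rotations. Define

$$y(\mathbf n,x)=\frac1{j!}\int d\mathbf c\,f(\mathbf c)(\mathbf c\cdot\mathbf n-x)_+^j,$$

$$\mathcal N_j=\Big\langle\int dx\,|y|^2\Big\rangle_{\mathbf n},\qquad\mathcal D_j(\mathbf w)=\Big\langle\int dx\,|x-\mathbf w\cdot\mathbf n|\,|y|^2\Big\rangle_{\mathbf n}.$$

The moment conditions imply $y(-\mathbf n,-x)=(-1)^{j+1}y(\mathbf n,x)$ and $|y|\le\text{const}\,\|f\|(1+|x|)^{j-8}$. Since $\pm\partial_x^{j+1}y$ is the Radon transform of $f$, we have $\mathcal N_j>0$ unless $f=0$.

Associate with $f$ the test function

$$\varphi_f(\mathbf c)=\langle U(\mathbf n,\mathbf c\cdot\mathbf n)\rangle_{\mathbf n},\qquad U(\mathbf n,x)=\frac1{j!}\int_{-\infty}^xdt\,(x-t)^jy^*(\mathbf n,t).$$

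Using $\partial_x^{j+1}(x\partial_xU)=x\partial_xy^*+(j+1)y^*$ and integrating by parts gives

$$\int f\varphi_f=\mathcal N_j,\qquad\operatorname{Re}\int f\,\mathbf c\cdot\nabla\varphi_f=\big(j+\tfrac12\big)\mathcal N_j .\tag{12}$$

The central estimates are that, for every $\mathbf w$,

$$\operatorname{Re}\int f\,T_{\mathbf w}\varphi_f\le-\tfrac13\mathcal D_1(\mathbf w)\qquad(j=1,\ \delta\le\tfrac12),\tag{13}$$

$$\operatorname{Re}\int f\,T_{\mathbf w}\varphi_f\le-\tfrac47\mathcal D_2(\mathbf w)+(1-\alpha^2)|B_0|^2+\tfrac85\langle|B_2|^2\rangle\qquad(j=2,\ \delta\le\tfrac1{20}).\tag{14}$$

Here $B_\ell$ is the spherical-harmonic component of degree $\ell$ of the function $\mathbf n\mapsto\partial_x^2U(\mathbf n,\mathbf w\cdot\mathbf n)$.

To prove them, translate so that $\mathbf w=0$. Both sides are continuous, rotation-invariant forms on the admissible subspace of $X$, and different harmonics do not couple. By density it suffices to take $f=F(c)Y(\hat{\mathbf c})$. Here $F$ is smooth with compact support in $(0,\infty)$, and $Y$ is a real harmonic of degree $\ell$ with $\langle Y^2\rangle=1$.

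Let $I_\ell(z)=\int_0^1d\mu\,\mu^zP_\ell(\mu)$, so that

$$I_0=\frac1{z+1},\qquad I_1=\frac1{z+2},\qquad I_{\ell+2}=\frac{z-\ell}{z+\ell+3}\,I_\ell .$$

Put $\hat F(z)=\int d\mathbf c\,fYc^z$. By the Funk-Hecke formula, $y=y(x)Y(\mathbf n)$ and

$$\hat y(z)\equiv\int_0^\infty dx\,x^{z-1}y(x)=\frac{\Gamma(z)\,I_\ell(z+j)\,\hat F(z+j)}{2\,\Gamma(z+j+1)} .\tag{15}$$

This function is analytic for $\operatorname{Re}z>0$ and decreases rapidly on vertical lines.

With $Z=z+2$, Eq. (1) gives $T_0(c^zY)=\Omega_\ell(z)c^{z+1}Y$, where

$$\Omega_\ell=a_\ell+h^zb_\ell-1,\qquad b_\ell=2I_\ell(z+1),$$

$$a_\ell=\frac2{1-\delta^2}\int_\delta^1dr\,r^{Z-1}P_\ell(\mu(r)),\qquad\mu(r)=\frac{r+\delta/r}{1+\delta}.\tag{16}$$

In the last integral, $r$ is the length of $\gamma\hat{\mathbf c}+\beta\mathbf n$, and $\mu=\cos\theta$ is the cosine of its angle with $\hat{\mathbf c}$. Define also

$$W_\ell(Z)=\frac{(z+1)I_\ell(z)}{I_\ell(z+1)}=\frac{\prod_{i=0}^{\ell}(Z-\ell+2i)}{\prod_{i=1}^{\ell}(Z-\ell+2i-1)},\qquad S_\ell(p)=\frac{\Omega_\ell W_\ell}{p},\qquad p=z-j .\tag{17}$$

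Subtract from $U$ its Taylor polynomial of degree $j$ at $x=0$, and call the resulting test function $\varphi^0$. Mellin inversion gives

$$\varphi^0=\frac1{2\pi i}\int_{\operatorname{Re}p=1/2}dp\,[\hat y(1-p^*)]^*\,\frac{\Gamma(p)}{\Gamma(z+1)}\,I_\ell(z)\,c^zY .$$

Apply $T_0$, integrate against $f$, and use Eq. (15):

$$\int f\,T_0\varphi^0=\frac1{\pi i}\int_{\operatorname{Re}p=1/2}dp\,[\hat y(1-p^*)]^*\,\hat y(1+p)\,S_\ell(p).$$

Now move the contour to the imaginary axis. The only possible singularity is $p=0$.

- If $\ell\ge j+2$ and $\ell-j$ is even, $W_\ell$ vanishes there and the integrand is regular.
- If $\ell\ge j+2$ and $\ell-j$ is odd, $S_\ell$ has at most a double pole. It is cancelled because $I_\ell(j+1)=0$ forces $\hat y(1)=0$.
- If $\ell\le j+1$, $S_\ell$ has at most a simple pole, with residue $R_\ell=\Omega_\ell(j)W_\ell(j+2)$.

Setting $R_\ell=0$ in the first two cases,

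$$\operatorname{Re}\int f\,T_0\varphi^0=\frac1\pi\int d\tau\,|\hat y(1+i\tau)|^2\operatorname{Re}S_\ell(i\tau)+R_\ell|\hat y(1)|^2 .\tag{18}$$

For $j=1$, the subtracted polynomial is a collision invariant, and the last term is not positive. Indeed, $\hat y(1)=0$ for $\ell=0$ because the energy vanishes. Momentum conservation gives $\Omega_1(1)=0$. Finally, $\Omega_2(1)\le\Omega_1(1)$ because $P_2\le P_1$ on $[0,1]$.

For $j=2$, the vanishing of the third moments gives $\hat y(1)=0$ for $\ell=1,3$. It also gives $\partial_x^2U(\mathbf n,0)=-\hat y(1)^*Y$. For $\ell=0,2$, the subtracted polynomial therefore contains $-\frac12\hat y(1)^*I_\ell(2)c^2Y$. By Eq. (15) this term contributes $-2R_\ell|\hat y(1)|^2$, which reverses the sign of the last term in Eq. (18). Since

$$R_0=-(1-\alpha^2),\qquad R_2=-\tfrac85(1-\delta^2),$$

the result is bounded by the last two terms of Eq. (14).

Plancherel's identity reads $\mathcal D_j(0)=\pi^{-1}\int d\tau\,|\hat y(1+i\tau)|^2$. It remains to show that, for all $\ell$ and $\tau\neq0$,

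$$\operatorname{Re}S_\ell(i\tau)\le-\tfrac13\quad(j=1,\ \delta\le\tfrac12),\qquad\operatorname{Re}S_\ell(i\tau)\le-\tfrac47\quad(j=2,\ \delta\le\tfrac1{20}).\tag{19}$$

From here on, $p=i\tau$ and $Z=N+p$, with $N=j+2$.

### 4.2 Harmonics with $\ell\le3$

Write $P_\ell(\mu(r))=\sum_eC_er^e$ and $H(Z)=\sum_eC_e/(Z+e)$. The symmetry $r\to\delta/r$ gives

$$a_\ell=\frac{2[H(Z)+\delta^ZH(-Z)]}{1-\delta^2}.$$

The function $W_\ell=Z-\sum_il_i/(Z-i)$, where $i$ is an integer index, is odd and vanishes at the poles of $H$. Therefore

$$a_\ell W_\ell=\frac{2(1-\delta^Z)}{1-\delta^2}-\sum_i\frac{t_i+\delta^Zt_{-i}}{Z-i},\qquad t_i=\frac{2l_iH(i)}{1-\delta^2}.$$

The sums are empty for $\ell=0$. With $u=1+\delta$, the other coefficients are:

| $\ell$ | $i$ | $l_i$ | $t_i$ |
|---|---|---|---|
| 1 | $0$ | $1$ | $2/u^2$ |
| 2 | $1,\ -1$ | $3/2,\ 3/2$ | $6\delta/u^3,\ \ 6/u^3$ |
| 3 | $2,\ 0,\ -2$ | $15/8,\ 9/4,\ 15/8$ | $15\delta^2/u^4,\ \ (24\delta-3-3\delta^2)/u^4,\ \ 15/u^4$ |

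Put $L=\ln(1/\delta)$. For $d>0$,

$$-\operatorname{Re}\frac{e^{-pL}}{p(d+p)}=\frac{\cos\tau L+d\,\tau^{-1}\sin\tau L}{d^2+\tau^2}.$$

Using this identity, and its special case $L=0$, gives

$$\operatorname{Re}\frac{(a_\ell-1)W_\ell}{p}\le-1+\frac{2\delta^NL}{1-\delta^2}+\sum_i\frac{e_i}{(N-i)^2+\tau^2},\qquad e_i=t_i-l_i+v_i|t_{-i}|.\tag{20}$$

Here $v_i=\delta^3[1+(3-i)L]$, which is at least $\delta^N[1+(N-i)L]$ for both values of $N$.

The functions $\delta(1+L)$, $\delta^2(1+dL)$, and $\delta^2L$ increase on $(0,1/2]$. Their values at $1/2$ give $2\delta^NL/(1-\delta^2)\le0.47\delta^j$ and

$$v_2\le0.85\delta^2,\quad v_1\le0.6\delta,\quad v_0\le0.8\delta,\quad v_{-1}\le\delta,\quad v_{-2}\le1.2\delta .$$

The coefficients $e_i$ are then bounded as follows.

- For $\ell=1$, $e_0\le1$.
- For $\ell=2$, $e_1\le9.6\delta/u^3-3/2<0$, and $e_1+e_{-1}\le6(1+1.6\delta+\delta^2)/u^3-3\le3$.
- For $\ell=3$, $e_2\le27.75\delta^2/u^4-15/8<-1/2$. Also $t_0\le1.9$, because $4.9-16.4\delta+14.4\delta^2>0$, so that $e_0\le0.41$. Finally, $\sum t_i=12/u^2$ and $u^4|t_0|\le8.25$ give $\sum e_i\le12/u^2-6+17.5\delta/u^4\le6$.

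In each case the proper partial sums, taken from the largest $i$, are negative, and the total is at most $\ell(\ell+1)/2$. Summation by parts bounds the sum in Eq. (20) by $\ell(\ell+1)/[2(N+\ell-1)^2]$.

The remaining part of $S_\ell$ is $2h^{j+p}q_\ell(Z)/p$, where

$$q_0=1,\qquad q_1=\frac{Z-1}{Z},\qquad q_2=\frac{Z-2}{Z+1},\qquad q_3=\frac{(Z-1)(Z-3)}{Z(Z+2)} .$$

Let $Q_\ell$ be a bound for $|q_\ell(Z)-q_\ell(N)|/|\tau|$. For $\ell=0,1,2,3$ one may take:

| | $q_\ell(N)$ | $Q_\ell$ |
|---|---|---|
| $j=1$ | $1,\ 2/3,\ 1/4,\ 0$ | $0,\ 1/9,\ 3/16,\ 0.15$ |
| $j=2$ | $1,\ 3/4,\ 2/5,\ 1/8$ | $0,\ 1/16,\ 3/25,\ 1/8$ |

For $\ell=3$, the squared difference quotients in the two cases are

$$\frac{4+\tau^2}{(9+\tau^2)(25+\tau^2)}\le\frac1{46},\qquad\frac{484+49\tau^2}{64(16+\tau^2)(36+\tau^2)}\le\frac1{64}.$$

Since $-\sin x/x\le0.22$ and $h\ln(1/h)\le\delta$,

$$1+\operatorname{Re}S_\ell\le0.47\delta^j+\frac{\ell(\ell+1)}{2(N+\ell-1)^2}+0.44\,\delta\,q_\ell(N)+2hQ_\ell .$$

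For $j=1$ the right side is linear in $\delta$. For $\ell=0,1,2,3$ it is at most $0.455$, $0.605$, $0.665$, and $0.625$, all below $2/3$. For $j=2$ and $\delta\le1/20$, it is at most $0.39$ when $\ell\le2$ and $0.421$ when $\ell=3$, both below $3/7$. This proves Eq. (19) for $\ell\le3$.

### 4.3 Harmonics with $\ell\ge4$

Pairing opposite zeros and poles in Eq. (17) gives

$$\frac{W_\ell}{p}=\Theta\,\Psi,\qquad\Psi=\prod_{i=1}^N\Big(1+\frac1{d_i+p}\Big),\qquad d_i=\ell-N-1+2i .$$

Here $\Theta\ge1$ is the product of $(\tau^2+e^2)/(\tau^2+(e-1)^2)$ over the positive integers $e=\ell-N,\ell-N-2,\dots$

The residues of $\Psi$ are positive and add up to $N$. The Cauchy-Schwarz inequality, applied to its partial fractions, gives $|\Psi-1|^2\le(N/d_1)(\operatorname{Re}\Psi-1)$. Hence

$$|\Psi|^2-1\le C_j(\operatorname{Re}\Psi-1),\qquad C_1=\tfrac72,\quad C_2=6 .$$

If $|a_\ell|+h|b_\ell|\le G$, minimizing over $|\Psi|$ yields

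$$-\Theta^{-1}\operatorname{Re}S_\ell\ge\operatorname{Re}\Psi-G|\Psi|\ge1-\frac1{C_j}-\frac{C_jG^2}{4}.$$

Equation (19) follows if one can take $G=0.659$ for $j=1$ and $G=0.41$ for $j=2$.

The recurrence for $I_\ell$ shows that $|b_{\ell+2}|\le|b_\ell|$, and

$$b_4=\frac{2(Z-1)(Z-3)}{Z(Z+2)(Z+4)},\qquad b_5=\frac{2(Z-2)(Z-4)}{(Z+1)(Z+3)(Z+5)} .$$

Each is bounded in modulus by $2|p|/|(5+p)(7+p)|$ or by $2|1+p|/|(6+p)(8+p)|$. Neither exceeds $1/6$, so $|b_\ell|\le1/6$.

To bound $a_\ell$ for $j=1$, use the sharpened Bernstein inequality [16],

$$P_\ell(\cos\theta)^2\sin\theta\le\frac{2}{\pi(\ell+1/2)} .$$

If $\vartheta$ is the angle between $\mathbf n$ and $\hat{\mathbf c}$, then $r\sin\theta=\beta\sin\vartheta$ and $r^2=\gamma^2+\beta^2+2\beta\gamma\cos\vartheta$. Jensen's inequality and $\langle\sin^{-1/2}\vartheta\rangle<1.1982$ give

$$|a_\ell|+\frac h6\le\langle r|P_\ell|\rangle+\frac h6\le\frac{0.804\,(1+\delta^2)^{3/4}}{\sqrt{(\ell+1/2)(1-\delta)}}+\frac{1-\delta}6 .$$

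The right side is convex in $\delta$. Its endpoint values show that it is below $0.657$ for $\ell\ge5$ and $\delta\le1/2$. They also show that it is below $0.648$ for $\ell=4$ and $\delta\le0.4$.

In the remaining case, $\ell=4$ and $0.4\le\delta\le0.5$, one has $\sin\theta\le\beta/\gamma\le3/7$. Then $0<P_4\le1-4.19\sin^2\theta$. Moreover,

$$\langle r\rangle=\gamma+\frac{\beta^2}{3\gamma}\le\frac79,\qquad\langle r\sin^2\theta\rangle\ge\frac{2\beta^2}{3\sqrt{\gamma^2+\beta^2}}>0.0527,$$

the second by Jensen's inequality. Thus $|a_4|+h/6\le0.557+0.1<0.659$.

For $j=2$ and $\delta\le1/20$, split the integral (16) at $r^2=2\delta$. Above this point, $t=\delta/r^2\le1/2$ and

$$u^3\mu^2\frac{d\mu}{dr}=r^2(1+t)^2(1-t)\ge r^2 .$$

In addition,

$$\int_0^1d\mu\,\mu^2P_\ell^2=\frac{2\ell^2+2\ell-1}{(2\ell-1)(2\ell+1)(2\ell+3)}\le\frac{39}{693}.$$

Use the Cauchy-Schwarz inequality on the upper interval and $|P_\ell|\le1$ on the lower one:

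$$|a_\ell|\le\frac2{1-\delta^2}\Big[\Big(\frac{u^3}{5}\cdot\frac{39}{693}\Big)^{1/2}+\delta^2\Big]<0.235 .$$

Hence $G=0.41$ is allowed. This completes the proof of Eqs. (13) and (14).

### 4.4 Kinetic modes for $k=0$

By Section 3, only eigenvalues need to be examined. An eigenfunction in $X_{\rm an}$ is admissible for $j=1$. By symmetry and convexity,

$$\mathbb E|x-\mathbf w\cdot\mathbf n|\ge\mathbb E|\mathbf w\cdot\mathbf n|=\nu_0/2 .$$

Taking $\varphi=\varphi_f$ in Eq. (6), and using Eqs. (12) and (13), gives

$$\operatorname{Re}\lambda\;\mathcal N_1\le\big(\tfrac32\varepsilon-\tfrac16\nu_0\big)\mathcal N_1 .$$

Together with Eq. (3), this proves (A).

Now let $\alpha\ge0.9$. Suppose that $\lambda$ is an eigenvalue on $X_{\rm iso}$ different from $-\varepsilon$, or that $\lambda=-\varepsilon$ is not algebraically simple. The energy of $\xi_3$ is nonzero, since $\int c^2\xi_3=2m_2$. Subtracting a multiple of $\xi_3$ therefore produces an isotropic $f\ne0$, with zero mass and energy, such that

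$$\Lambda f=\lambda f+\varkappa\,\xi_3\tag{21}$$

for some number $\varkappa$. This $f$ is admissible for $j=2$. The function $y$ is odd and independent of $\mathbf n$, and $B=\partial_x^2U$ is even, with $B'=y^*$.

Consider first the term $B_2$ in Eq. (14). Put $\mu=x/w$ and $J=\int_0^wdx\,\mu^2|y|^2$. The average of $|x-\mathbf w\cdot\mathbf n|$ over $\mathbf n$ is $(w^2+x^2)/(2w)$ for $|x|\le w$, and $|x|$ otherwise. Thus

$$\mathcal D_2\ge\tfrac12w\mathcal N_2+wJ .$$

An integration by parts and two applications of the Cauchy-Schwarz inequality give

$$\tfrac85\langle|B_2|^2\rangle=2\Big|\int_0^wdx\,\mu(1-\mu^2)y\Big|^2\le\min\Big(\tfrac8{105}w\mathcal N_2,\ \tfrac{16}{15}wJ\Big).$$

Combining these two bounds with weights $13/28$ and $15/28$,

$$-\tfrac47\mathcal D_2+\tfrac85\langle|B_2|^2\rangle\le-\tfrac{184}{735}w\mathcal N_2\le-\tfrac14w\mathcal N_2 .\tag{22}$$

The term $B_0$ is largely cancelled by the last term of Eq. (21). Direct integration gives

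$$B_0(w)=B(0)+\int_0^\infty dx\,(1-x/w)_+\,y^*,$$

$$\int\xi_3\varphi_f=\frac{m_2}3\bar B,\qquad\bar B=B(0)+\int_0^\infty dx\,\mathcal T(x)\,y^*,$$

where $\mathcal T(x)=\mathbb E[c^2\psi(x/c)]/m_2$ and $\psi(t)=(1-t)_+^2(1+t/2)$.

The identity $g^3=8\langle(\mathbf g\cdot\mathbf n)_+^3\rangle$ implies $\int d\mathbf c\,fg^3=-48B_0^*$. Taking the energy of Eq. (21) and using Eq. (4) then gives

$$\varkappa=6(1-\alpha^2)\,\mathbb EB_0^*/m_2 .$$

Integrate Eq. (21) against $\varphi_f$ and use Eqs. (12), (14), and (22):

$$\operatorname{Re}\lambda\;\mathcal N_2\le\big(\tfrac52\varepsilon-\tfrac14\nu_0\big)\mathcal N_2+(1-\alpha^2)\big[\mathbb E|B_0|^2-2\operatorname{Re}(\bar B\,\mathbb EB_0^*)\big].\tag{23}$$

The last bracket is at most

$$\mathbb E|B_0-\bar B|^2\le\frac{\mathcal N_2}2\int_0^\infty dx\;\mathbb E\big[(1-x/w)_+-\mathcal T\big]^2 .$$

The three terms of this integral are estimated separately.

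- The first is $\int\mathbb E(1-x/w)_+^2\,dx=m_1/3$.
- Jensen's inequality and $\int_0^1\psi^2dt=33/140$ give $\int\mathcal T^2dx\le33m_3/(140m_2)$.
- The inequality $\psi\ge1-3t/2$ gives $\int\mathcal T\,\mathbb E(1-x/w)_+\,dx\ge m_1/4$.

By Eq. (5), the integral is at most $32\nu_0/105$. Since $1-\alpha^2\le0.19$, Eq. (23) becomes

$$\operatorname{Re}\lambda\le\tfrac52\varepsilon-\Big(\frac14-0.19\cdot\frac{16}{105}\Big)\nu_0\le\tfrac52\varepsilon-0.221\,\nu_0 .$$

This is Eq. (10). Its right side is less than $-\varepsilon$, so that eigenvalue is simple.

Finally, let $(\chi,\varepsilon)$ and $(\chi',\varepsilon')$ be two cooling states, and put $f=\chi-\chi'$. Subtracting their equations (2) gives Eq. (21) with $\lambda=0$ and $\varkappa=\varepsilon'-\varepsilon$. In it, $\Lambda$ and $\xi_3$ are built from $(\chi+\chi')/2$ and $(\varepsilon+\varepsilon')/2$.

The argument following Eq. (21) used only isotropy and the bounds (5), both of which hold for these averages. If $f\ne0$, it would give $0=\operatorname{Re}\lambda<0$. Hence $\chi=\chi'$, and (B) is proved.

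## 5 Navier-Stokes and Green-Kubo Expressions

### 5.1 Modes at finite wavevector

Take $\mathbf k$ along the $x$ axis. By Section 3, $\Lambda_{\mathbf k}$ is an analytic family with a fixed domain. Its simple isolated eigenvalues and their eigenfunctions are therefore analytic for small $k$ [17, Chapter VII]. The reflections of $c_y$ and $c_z$ commute with $\Lambda_{\mathbf k}$ and separate the three components of $\boldsymbol\xi_2$.

Decay estimates persist as well. A circle that separates the spectrum of $e^{\Lambda}$ stays in the resolvent set of $e^{\Lambda_{\mathbf k}}$ for small $k$. The spectral projection outside the circle keeps its rank, and Cauchy's formula bounds the powers of the remaining part uniformly in $k$.

A transverse perturbation, odd in $c_y$, is a multiple of $\xi_{2y}$ plus an element of $X_{\rm an}$. Statement (A) thus implies, for every $\alpha\in(0,1)$ and small $k$,

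$$e^{s\Lambda_{\mathbf k}}f=e^{s\lambda_\perp(k)}\mathcal P_\perp(k)f+O\big(e^{(\varepsilon-\nu_0/40)s}\|f\|\big),\tag{24}$$

where $\mathcal P_\perp$ has rank one.

Normalize the eigenfunction by $\int c_y\xi_\perp=1$. The eigenvalue equation gives

$$\xi_\perp=\xi_{2y}-ik(\varepsilon-\Lambda)^{-1}c_x\xi_{2y}+O(k^2),\qquad\lambda_\perp=\varepsilon-ik\int d\mathbf c\,c_xc_y\xi_\perp .$$

The inverse exists on $X_{\rm an}$ by (A). Since $\lambda_\perp$ is even in $k$,

$$\lambda_\perp=\frac{\zeta_0}2-\tilde\eta k^2+O(k^4),\qquad\tilde\eta=\int d\mathbf c\,c_xc_y(\varepsilon-\Lambda)^{-1}c_x\xi_{2y}.\tag{25}$$

For $\alpha\ge0.9$, Eq. (11) gives the corresponding result for arbitrary perturbations,

$$e^{s\Lambda_{\mathbf k}}=\sum_{m}e^{s\lambda_m(k)}\mathcal P_m(k)+O\big(e^{-(\varepsilon+\nu_0/250)s}\big),\tag{26}$$

in operator norm and uniformly for small $k$. The sum runs over the five analytic modes $\xi_m(k)$ that continue Eq. (7). The remainder decays faster than each of them, which is the dominance assumed in [1].

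### 5.2 Navier-Stokes approximation

For $\alpha\ge0.9$, let $f=\sum_m a_m\xi_m(k)$ be the hydrodynamic part of a solution. Its fields are

$$\rho=\int f,\qquad\boldsymbol\omega=\int\mathbf cf,\qquad\theta=\int\big(\tfrac23c^2-1\big)f .$$

At $k=0$ the amplitudes are $\rho$, $\boldsymbol\omega$, and $\rho+\theta/2$. For small $k$ the fields therefore determine $f$. They obey exact closed equations whose gradient expansion converges.

Let $\mathcal P$ be the projection on the five modes at $k=0$. Applying $1-\mathcal P$ to the eigenvalue equation gives

$$(1-\mathcal P)\xi_m(k)=-ik(\lambda_m-\Lambda)^{-1}(1-\mathcal P)c_x\xi_m+O(k^2).$$

The flux functions $\mathsf\Delta=\mathbf{cc}-c^2\mathsf I/3$ and $\boldsymbol\Sigma=(c^2-5/2)\mathbf c$ have zero integral against every function in Eq. (7). Rotational symmetry then leads to

$$\int\mathsf\Delta f=-i\tilde\eta\Big(\mathbf k\boldsymbol\omega+\boldsymbol\omega\mathbf k-\tfrac23\mathsf I\,\mathbf k\cdot\boldsymbol\omega\Big)+O(k^2),\qquad\int\boldsymbol\Sigma f=-i\mathbf k(\tilde\kappa\theta+\tilde\mu\rho)+O(k^2).\tag{27}$$

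### 5.3 Green-Kubo relations

When the resolvents are written as time integrals, the coefficients in Eq. (27) take the forms obtained in [1]:

$$
\begin{aligned}
\tilde\eta&=\int_0^\infty ds\,e^{-\varepsilon s}\int d\mathbf c\,c_xc_y\,e^{s\Lambda}(c_x\xi_{2y}),\\
\tilde\kappa&=\frac12\int_0^\infty ds\,e^{\varepsilon s}\int d\mathbf c\,\Sigma_x\,e^{s\Lambda}(c_x\xi_3),\\
\tilde\mu&=2\tilde\kappa+\int_0^\infty ds\int d\mathbf c\,\Sigma_x\,e^{s\Lambda}(c_x\xi_1).
\end{aligned}\tag{28}
$$

The function $c_x\xi_{2y}$ belongs to $X_{\rm an}$. So do $c_x\xi_3$ and $c_x\xi_1$, up to multiples of $\xi_{2x}$ that carry no heat flux. By (A) and Section 3, the three integrands are $O(e^{-bs})$ for any $b$ smaller than

$$\frac{\nu_0}6-\frac\varepsilon2,\qquad\frac{\nu_0}6-\frac{5\varepsilon}2,\qquad\frac{\nu_0}6-\frac{3\varepsilon}2,$$

respectively. By Eq. (3), the first number exceeds $\nu_0/40$ for every $\alpha$. By Eq. (5), all three are positive for $\alpha\ge0.9$. In these ranges the integrals converge exponentially, and the corresponding Chapman-Enskog integral equations have unique solutions in $X_{\rm an}$.

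## 6 Discussion

For hard spheres with $0.9\le\alpha<1$, the linear hydrodynamics of [1] no longer depends on an assumption about the spectrum. The reference state is unique, the hydrodynamic eigenvalues have exactly the expected multiplicities, and their modes dominate at long times and long wavelengths. The left eigenfunction for $-\zeta_0/2$, which was not found in [1], exists and is unique up to normalization, although no closed form is obtained. For the shear modes and the viscosity, no restriction on the inelasticity is needed.

Several questions remain open. For $\alpha<0.9$, neither the complete separation of the spectrum nor the convergence of the heat flux integrals has been established here. The value $0.9$ reflects losses in Eqs. (5) and (19), and it does not indicate a breakdown of hydrodynamics. The allowed range of $k$ depends on $\alpha$ and has not been quantified, and the signs of the transport coefficients have not been addressed. Hard disks are not covered, because the second form of Eq. (1) is special to three dimensions.

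Inequality (13) makes no reference to the background distribution, so it also applies to the nonlinear equation. The difference of two homogeneous solutions evolves with the collision operator linearized about their average. For elastic spheres, Eq. (13) therefore shows that $\mathcal N_1$ cannot increase for the difference of two solutions in $X$ with equal mass, momentum, and energy. This suggests a route for extending the nonlinear stability results of [7] to finite inelasticity.
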